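\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Covers of an elliptic curve]
{The Hurwitz space of covers of an elliptic curve:\\ a short proof of irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that the Hurwitz space of primitive simply
branched covers of a fixed genus one curve is irreducible, in every degree and
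genus. Two extremal choices and the Euclidean algorithm put the monodromy of any
such cover in a single normal form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the space of simply branched covers of a smooth
genus one curve $E$. Bujokas \cite{Buj} determined its components by
degenerating curves in $E\times\PP^1$, and so recovered algebraically the genus
one case of a topological theorem of Gabai and Kazez \cite{GK}. We will deduce
the same result from the Riemann existence theorem and about a page of
reasoning with permutations.

\subsection{Hurwitz spaces}

Let $C$ be a smooth connected projective curve. We write $\Hc_{d,g}(C)$ for the
space of simply branched degree $d$ covers $f\colon X\to C$, with $X$ smooth and
connected of genus $g$. Sending a cover to its branch points makes
$\Hc_{d,g}(C)$ a finite \'etale cover of a configuration space of $C$; see
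\cite{Ful} and \cite[\S1]{Kanev}. Thus it is smooth, and its connected
components are irreducible.

For $C=\PP^1$ there is only one component, by the work of L\"uroth, Clebsch
\cite{Cle} and Hurwitz \cite{Hur}. In positive genus one must account for the
unramified covers of $C$.

\begin{definition}
A cover $X\to C$ is \emph{primitive} if no unramified cover of $C$ of degree
greater than one lies between $X$ and $C$. Equivalently,
$\pi_1(X)\to\pi_1(C)$ is onto. The primitive covers form an open and closed
subspace $\Hc^0_{d,g}(C)\subset\Hc_{d,g}(C)$.
\end{definition}

Here is the irreducibility theorem of \cite{Buj}, which we will reprove.

\begin{theorem}\label{thm:main}
Let $E$ be a smooth curve of genus one. For all $d\ge2$ and $g\ge2$, the space
$\Hc^0_{d,g}(E)$ is non-empty and irreducible.
\end{theorem}

\begin{corollary}\label{cor:components}
For $d,g\geq2$, the components of $\Hc_{d,g}(E)$ correspond bijectively to the
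subgroups of $\pi_1(E)\cong\Z^2$ whose index divides $d$ and is less than $d$.
\end{corollary}

Several routes to Theorem~\ref{thm:main} are known. Gabai and Kazez \cite{GK}
treat targets of every genus by geometric topology. Bujokas argues by induction
on $g$. His proof takes Kani's theorem \cite{Kani} as the case $g=2$, analyzes
the boundary of a partial compactification, and reaches that boundary through
hyperplane sections of Severi varieties. Calsamiglia, Deroin and Francaviglia
\cite{CDF} recover the result from their study of the period map on augmented
Torelli space. For $g=2$ and a varying target, see also Eskin, Masur and Schmoll
\cite[Theorem~4.4]{EMS}.

Our proof belongs to the classical line of attack, in which one moves the branch
points and follows the monodromy. In this way Graber, Harris and Starr
\cite{GHS} handle covers with at least $2d$ branch points, and Kanev
\cite{Kanev} lowers the bound to $2d-6$ over $E$. Berstein and Edmonds
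\cite{BE} treat the torus with any number of branch points, up to
homeomorphisms of the target, and show along the way that two adjacent local
monodromies can be made equal.\footnote{We rely here on the account of
\cite{BE} given in \cite{Buj}. We have not been able to consult the original,
and individual steps below may have counterparts there.}

The arguments of \cite{GHS,Kanev} drive the monodromy along the handles towards
the identity, which calls for a large supply of transpositions. We go the other
way, and make the monodromy along one simple loop of $E$ have as \emph{few}
cycles as possible. For a primitive cover it is then a $d$-cycle, for a very
short reason (Proposition~\ref{prop:cycle}).

Cutting along this loop leaves a cover of an annulus, or equivalently a cover of
$\PP^1$ totally ramified over two points. We arrange its transpositions in equal
pairs, and then make them all equal. For covers of $\PP^1$ this two-stage
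reduction already appears in Aggarwal \cite[Appendix~A]{Agg}, the closest
earlier work on this part of the proof, and we claim no novelty for it. Where
Aggarwal uses successive inductions, we find each pair by choosing a shortest
transposition (Proposition~\ref{prop:pairs}). Finally, a single twist shows that
it does not matter how the two ends of the annulus are glued back together.

\subsection{Guide to readers}

\begin{itemize}
\item Section~\ref{sec:monodromy} is standard material. It encodes covers by
permutations and derives the three moves we need.
\item Section~\ref{sec:irreducibility} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:components}.
\end{itemize}
None of the irreducibility results above is used. Nor is the description of
hyperplane sections of Severi varieties in \cite{Buj}, which is of independent
interest and is not reproved here.

We work over $\C$. The results follow over any algebraically closed field of
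characteristic zero. Indeed, $E$ descends to an algebraically closed subfield
that embeds in $\C$, and both the formation of the Hurwitz spaces and their
irreducible components are compatible with extension of algebraically closed
fields.

\section{Monodromy of Covers of $E$}\label{sec:monodromy}

In this section we translate Theorem~\ref{thm:main} into a question about the
symmetric group $S_d$. We compose permutations as functions, and count fixed
points as cycles. Throughout, $n=2g-2$ is the number of branch points.

\subsection{Hurwitz systems}

As a topological surface, identify $E$ with $\R^2/(\Z\times n\Z)$, a column of
$n$ unit squares with opposite sides glued. Let $z_j=(\frac12,j-\frac12)$ be the
center of the $j$-th square, and let $Z=\{z_1,\dots,z_n\}$. Since the
configuration space is connected, every component of $\Hc_{d,g}(E)$ contains a
cover branched over $Z$.

Let $v_j$ be the vertical path from the base point $(0,0)$ to $(0,j)$, and let
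$h_j$ be the horizontal loop $s\mapsto(s,j)$, for $0\le s\le1$. Set
\[
\alpha_j=v_jh_jv_j^{-1},\qquad \beta=v_n,\qquad
\gamma_j=\alpha_{j-1}^{-1}\alpha_j .
\]
Then $\alpha_{j+n}=\beta\alpha_j\beta^{-1}$, and $\gamma_j$ goes once around the
$j$-th square. The surface $E-Z$ deformation retracts onto the sides of the
squares, so $\pi_1(E-Z)$ is free on $\alpha_0,\dots,\alpha_{n-1},\beta$.
Equivalently, it is generated by $\alpha_0,\beta,\gamma_1,\dots,\gamma_n$ with
the one relation $\alpha_0\gamma_1\cdots\gamma_n=\beta\alpha_0\beta^{-1}$.

\begin{definition}
A \emph{(Hurwitz) system} is a tuple $(a,b;t_1,\dots,t_n)$ of elements of $S_d$
in which the $t_j$ are transpositions and
\begin{equation}\label{eq:relation}
a\,t_1\cdots t_n=b\,a\,b^{-1}.
\end{equation}
A partition of the $d$ letters is \emph{invariant} if $a$ and $b$ permute its
parts, and every $t_j$ maps each part to itself.
\end{definition}

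By the Riemann existence theorem, systems up to relabeling of the letters
correspond to the possibly disconnected degree $d$ covers simply branched over
$Z$. We call a system \emph{primitive} if its cover is connected and primitive.

\begin{lemma}\label{lem:primitive}
A system is primitive if and only if it has no invariant partition with more
than one part.
\end{lemma}

\begin{proof}
If the cover is disconnected, the monodromy orbits form such a partition. If it
is connected, its intermediate covers of degree $m$ over $E$ correspond to the
partitions into $m$ parts that are permuted by the monodromy. An intermediate
cover is unramified exactly when each $t_j$ acts trivially on the set of parts.
\end{proof}

\subsection{The three moves}

Call two primitive systems \emph{equivalent} if their covers lie in the same
component of $\Hc^0_{d,g}(E)$. The moves below are instances of the action of
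the braid group of the torus; compare \cite[\S1]{Kanev} and
\cite[Theorem~1.17]{Chen}. The first is due to Hurwitz \cite{Hur}.

\begin{lemma}\label{lem:moves}
The following moves, and their inverses, take a primitive system to an
equivalent one. Entries that are not mentioned stay the same.
\begin{itemize}
\item[$H_i$:] For $1\le i<n$, replace $(t_i,t_{i+1})$ by
$(t_{i+1},\,t_{i+1}t_it_{i+1})$.
\item[$V$:] Replace the system by $(at_1,\,b;\,t_2,\dots,t_n,\,bt_1b^{-1})$.
\item[$T_i$:] For $0\le i\le n$, put $c=at_1\cdots t_i$. Replace $t_j$ by
$ct_jc^{-1}$ for all $j>i$, and $b$ by $cba^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_s$ be an isotopy of $E$ from the identity to a homeomorphism $\phi$
with $\phi(Z)=Z$, and let $f$ be a cover with monodromy
$\rho\colon\pi_1(E-Z)\to S_d$. The covers $\phi_s^{-1}\circ f$, with the complex
structures pulled back from $E$, form a path in the Hurwitz space. It ends at
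the cover with monodromy $\rho\circ\phi_*$, where $\phi_*$ matters only up to
inner automorphisms. So it suffices to exhibit a suitable $\phi$ for each move.

For $H_i$, take a half twist about the segment from $z_i$ to $z_{i+1}$. It fixes
$\alpha_0$ and $\beta$. The $\gamma_j$ are standard generators for the punctured
rectangle $[0,1]\times[0,n]-Z$, based at its lower right corner, and $H_i$ is
the usual formula for the action of a half twist on them.

For $V$, take the translation by $(0,1)$, and carry the base point back along
$v_1$. This fixes $\beta$ and sends $\alpha_j$ to $\alpha_{j+1}$. Hence it sends
$\alpha_0$ to $\alpha_0\gamma_1$ and $\gamma_j$ to $\gamma_{j+1}$, where
$\gamma_{n+1}=\beta\gamma_1\beta^{-1}$.

The move $T_0$ only relabels the letters by $a$. For $T_i$ with $i\ge1$, we
slide $z_1,\dots,z_i$ once around the torus horizontally. That is, we take
$\phi_s(x,y)=(x+s\theta(y),y)$, where $\theta\colon[0,n]\to\R$ is continuous,
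equals $-1$ on $[\frac14,i-\frac14]$, and vanishes at $0$ and on $[i,n]$. Then
$\phi=\phi_1$ fixes $Z$ and all the $h_j$ pointwise, while in $E-Z$
\[
\phi(v_j)\simeq\alpha_0^{-1}v_j\quad(0<j<i),\qquad
\phi(v_j)\simeq\alpha_0^{-1}\alpha_iv_j\quad(i\le j\le n).
\]
Therefore $w\mapsto\alpha_0\phi_*(w)\alpha_0^{-1}$ fixes
$\alpha_0,\dots,\alpha_i$, conjugates $\alpha_i,\dots,\alpha_n$ by $\alpha_i$,
and sends $\beta$ to $\alpha_i\beta\alpha_0^{-1}$. Since $\rho(\alpha_i)=c$,
this is $T_i$.
\end{proof}

We will use two features of these moves repeatedly. The moves $H_i$ can carry
any transposition to the left without changing it. Also, $T_i$ changes neither
$a$ nor $c$, so for every $r\in\Z$ the power $T_i^r$ conjugates
$t_{i+1},\dots,t_n$ by $c^r$ and replaces $b$ by $c^rba^{-r}$.

\section{Irreducibility of the Hurwitz Space of Primitive Covers}
\label{sec:irreducibility}

\subsection{The strategy}

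Take the letters to be the elements of $\Z/d$, and let $\sigma$ be the $d$-cycle
$x\mapsto x+1$. As $n$ is even, the tuple
\begin{equation}\label{eq:normal}
\bigl(\sigma,\ \mathrm{id};\ (0\ 1),\dots,(0\ 1)\bigr)
\end{equation}
is a system. It is primitive: in an invariant partition $0$ and $1$ share a
part, and hence so do $x$ and $x+1$ for all $x$. In particular
$\Hc^0_{d,g}(E)$ is non-empty.

We will show that every primitive system is equivalent to \eqref{eq:normal}, by
normalizing first $a$, then the $t_j$, and finally $b$.

\subsection{The long cycle}

\begin{proposition}\label{prop:cycle}
Every primitive system is equivalent to one with $a=\sigma$.
\end{proposition}

\begin{proof}
In the equivalence class, choose a system for which $a$ has the fewest cycles.
Suppose some $t_j$ exchanges letters from two different cycles of $a$. Carry it
to the first position and apply $V$. This replaces $a$ by $at_j$, in which those
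two cycles have merged, contrary to our choice.

So every $t_j$ preserves each orbit of $a$. By \eqref{eq:relation}, each orbit
of $bab^{-1}$ is then contained in an orbit of $a$. These two permutations have
the same number of orbits, so they have the same orbits. In other words, $b$
permutes the orbits of $a$, which therefore form an invariant partition. By
Lemma~\ref{lem:primitive} there is only one orbit, and we may relabel so that
$a=\sigma$.
\end{proof}

\subsection{The pairing argument}

The \emph{length} of a transposition $(x\ y)$ is the least positive integer $k$
with $x-y\equiv\pm k\pmod d$. A transposition of length $k$ is conjugate to
$(0\ k)$ by a power of $\sigma$.

\begin{proposition}\label{prop:pairs}
Every primitive system is equivalent to one with $a=\sigma$ and
\[
t_{2j-1}=t_{2j}=(0\ k_j)\qquad\text{for } j=1,\dots,n/2,
\]
where each $k_j$ is a divisor of $d$ with $0<k_j<d$.
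\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cycle} we may assume $a=\sigma$. Suppose that
$t_1,\dots,t_i$ are already as required, for some even $i$ with $0\le i<n$, so
that $at_1\cdots t_i=\sigma$. We will produce the next pair.

Consider all the equivalent systems with the same $a,t_1,\dots,t_i$. Let $k$ be
the least length of any $t_j$ with $j>i$ in any of them. Choose a system and a
transposition attaining $k$, and carry the transposition to position $i+1$.
After a power of $T_i$, we have $t_{i+1}=(0\ k)$. Writing the letter $0$ as $d$,
we get
\begin{equation}\label{eq:two-cycles}
c:=at_1\cdots t_{i+1}=\sigma\cdot(0\ k)=(1\ \ 2\ \cdots\ k)\,(k+1\ \cdots\ d).
\end{equation}

By \eqref{eq:relation}, the product $c\,t_{i+2}\cdots t_n$ is a $d$-cycle. Hence
some $t_j$ with $j\ge i+2$ exchanges letters from the two cycles of $c$. Carry
it to position $i+2$. The powers of $T_{i+1}$ conjugate it by the powers of $c$,
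so we can arrange that
\[
t_{i+2}=(x\ \ k+1)\qquad\text{with } 1\le x\le k.
\]
This has length at most $k+1-x$, and the minimality of $k$ forces $x=1$.

Conjugating further by $c^{d-k}$, which fixes $k+1$, would give
$(c^{d-k}(1)\ \ k+1)$. For the same reason $c^{d-k}(1)=1$, and so $k$ divides
$d$. Conjugating instead by $c^{-1}$ turns $t_{i+2}=(1\ \ k+1)$ into
$(k\ \ d)=t_{i+1}$, which gives the pair.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:components}}

It remains to conjugate equal pairs, a classical device (see
\cite[Lemma~2.2]{GHS} and the Main Lemma of \cite{Kanev}), and to untwist $b$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with a system as in Proposition~\ref{prop:pairs}. We can alter one pair in
two ways, keeping $a$ and the other pairs fixed.
\begin{itemize}
\item We can conjugate it by any power $\sigma^r$. For the $j$-th pair, apply
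$T_{2j-2}^{\,r}$ and then $T_{2j}^{-r}$.
\item We can conjugate it by a neighboring transposition $s$. Indeed, if the
pair is $(u,u)$ and $u'=sus$, then each arrow in
\[
(s,u,u)\to(u,u,s)\to(s,u',u')\to(u',u',s)
\]
consists of two moves of type $H$.
\end{itemize}

Suppose that two neighboring pairs consist of $(0\ k)$ and of $(0\ l)$, in
either order, with $0<k<l<d$. Conjugating $(0\ l)$ by $(0\ k)$ gives $(k\ l)$,
and conjugating this by $\sigma^{-k}$ gives $(0\ \ l-k)$. This step lowers
$\sum k_j$ and preserves the greatest common divisor $e$ of the $k_j$. Repeating
it, we arrive at
\[
t_1=\dots=t_n=(0\ e),\qquad\text{where $e$ divides $d$.}
\]
Now \eqref{eq:relation} says that $b$ commutes with $\sigma$, so $b$ is a power
of $\sigma$. The residue classes modulo $e$ thus form an invariant partition,
and Lemma~\ref{lem:primitive} gives $e=1$.

Finally, $c=at_1$ satisfies $c^{d-1}=\mathrm{id}$, by \eqref{eq:two-cycles} with
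$k=1$. Hence $T_1^{\,d-1}$ fixes $a$ and every $t_j$, and replaces $b$ by
$b\sigma^{1-d}=b\sigma$. Repeating this move brings $b$ to the identity, and we
have reached \eqref{eq:normal}.

So $\Hc^0_{d,g}(E)$ is connected. Being smooth, it is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:components}]
The subgroup $\Lambda=f_*\pi_1(X)\subset\pi_1(E)$ is locally constant on
$\Hc_{d,g}(E)$. Let $m$ be its index, and $E_\Lambda\to E$ the corresponding
unramified cover. Then $f$ lifts to a primitive cover $X\to E_\Lambda$. Thus $m$
divides $d$, and $m<d$ because $g>1$.

Conversely, fix a subgroup $\Lambda$ of such an index $m$. The covers with this
invariant form the image of the subset of $\Hc^0_{d/m,g}(E_\Lambda)$ where the
branch points have distinct images in $E$. This subset is Zariski open and
dense, so by Theorem~\ref{thm:main} it is non-empty and irreducible.
\end{proof}

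\subsection{Further remarks}

\begin{remark}
The last step in the proof of Theorem~\ref{thm:main} is easy to see in cylinder
coordinates, such as those of \cite[\S3]{EMS}. The cover has one horizontal
cylinder of circumference $d$ just below $z_1$, and two of circumferences $1$
and $d-1$ just above it. After $z_1$ has gone around $d-1$ times, the upper two
are back where they started, while the lower one has been twisted by one unit.
\end{remark}

\begin{remark}
The genus of the target enters through \eqref{eq:relation}, which makes
$at_1\cdots t_n$ conjugate to $a$. In higher genus the other handles contribute
commutators to this relation, and the proofs of Propositions~\ref{prop:cycle}
and~\ref{prop:pairs} no longer apply. We make no claim about that case of
\cite{GK}.
\end{remark}

\begin{thebibliography}{EMS03}

\bibitem[Agg26]{Agg}
D.~Aggarwal, \emph{Brill--Noether theory for totally ramified covers of the
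projective line}, arXiv:2604.26193 (2026).

\bibitem[BE84]{BE}
I.~Berstein and A.~L. Edmonds, \emph{On the classification of generic branched
coverings of surfaces}, Illinois J. Math. \textbf{28} (1984), 64--82.

\bibitem[Buj14]{Buj}
G.~Bujokas, \emph{The Hurwitz space of covers of an elliptic curve $E$ and the
Severi variety of curves in $E\times\PP^1$}, arXiv:1409.0927 (2014).

\bibitem[CDF15]{CDF}
G.~Calsamiglia, B.~Deroin and S.~Francaviglia, \emph{A transfer principle: from
periods to isoperiodic foliations}, arXiv:1511.07635 (2015).

\bibitem[Che08]{Chen}
D.~Chen, \emph{Simply branched covers of an elliptic curve and the moduli space
of curves}, arXiv:0806.0674 (2008).

\bibitem[Cle73]{Cle}
A.~Clebsch, \emph{Zur Theorie der Riemann'schen Fl\"ache}, Math. Ann.
\textbf{6} (1873), 216--230.

\bibitem[EMS03]{EMS}
A.~Eskin, H.~Masur and M.~Schmoll, \emph{Billiards in rectangles with barriers},
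Duke Math. J. \textbf{118} (2003), 427--463; arXiv:math/0107204.

\bibitem[Ful69]{Ful}
W.~Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic
curves}, Ann. of Math. (2) \textbf{90} (1969), 542--575.

\bibitem[GHS02]{GHS}
T.~Graber, J.~Harris and J.~Starr, \emph{A note on Hurwitz schemes of covers of
a positive genus curve}, arXiv:math/0205056 (2002).

\bibitem[GK87]{GK}
D.~Gabai and W.~H. Kazez, \emph{The classification of maps of surfaces}, Invent.
Math. \textbf{90} (1987), 219--242.

\bibitem[Hur91]{Hur}
A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen
Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem[Kan03]{Kani}
E.~Kani, \emph{Hurwitz spaces of genus 2 covers of an elliptic curve}, Collect.
Math. \textbf{54} (2003), 1--51.

\bibitem[Kan05]{Kanev}
V.~Kanev, \emph{Irreducibility of Hurwitz spaces}, arXiv:math/0509154 (2005).

\end{thebibliography}

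\end{document}
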